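\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OKS}{\mathcal{O}_{K,S}}

\title{Counting places in the Elekes--R\'onyai problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a component of a polynomial automorphism of $\C^2$ that is neither
additive nor multiplicative. For every finitely generated ring $R\subset\C$ there
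is a constant $c>0$ such that
\[
        |f(A,B)|\ge c\,|A||B|\qquad\text{for all finite }A,B\subset R.
\]
This applies to $x+y+(x-y)^2$, the polynomial with which Pohoata disproved
Elekes's conjecture over the reals. In a ring of $S$-integers of degree $d$ with
$s$ inverted primes one can take $c=C^{-(d+s)}$, and this dependence is optimal in
both parameters. In the opposite direction, we show that the conjecture fails in
every large prime field, at every size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a polynomial $f(x,y)$ and finite sets $A,B$, write
$f(A,B)=\{f(a,b):a\in A,\ b\in B\}$. Call $f$ \emph{special} if it has the form
$h(u(x)+v(y))$ or $h(u(x)v(y))$ with $h,u,v$ univariate polynomials. Elekes and
R\'onyai \cite{ER} showed that a non-special real polynomial takes superlinearly
many values on every $n\times n$ grid. Raz, Sharir and Solymosi \cite{RSS} raised
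this to $\Omega(n^{4/3})$, and Solymosi and Zahl \cite{SZ} to $\Omega(n^{3/2})$. A
conjecture going back to Elekes \cite{Elekes} predicted that
\begin{equation}\label{eq:conj}
        |f(A,B)|\ge n^{2-o(1)}\qquad\text{whenever }|A|=|B|=n.
\end{equation}

Pohoata \cite{Poh} recently refuted \eqref{eq:conj} over $\R$, using
\[
        f_0(x,y)=x+y+(x-y)^2 .
\]
A close relative of $f_0$ had been used by Makhul, Roche-Newton, Warren and de
Zeeuw \cite{MRWZ} for the Elekes--Szab\'o problem. Pohoata's sets consist of
algebraic numbers with a common denominator, and each prime ideal in that
denominator removes a constant proportion of the values. He accumulates these
savings horizontally, by adding rational primes, and vertically, by raising the
degree of the field. The ambient ring therefore changes with $n$, as it does in the
counterexample to the real sum-product conjecture \cite{BSSZ}.

This raises two questions. Could some other construction defeat \eqref{eq:conj} for
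$f_0$ inside a fixed ring? If not, how large must the ring be to permit a given
saving? We answer both, for arbitrary sets and for a class of polynomials of
unbounded degree.

A polynomial $f\in\C[x,y]$ is a \emph{coordinate} if $\C[f,g]=\C[x,y]$ for some
polynomial $g$. For $f_0$ one can take $g=x-y$. If $K\subset\C$ is a number field
and $S$ is a finite set of prime ideals of $\OK$, then $\OKS$ denotes the ring of
elements of $K$ that are integral outside $S$.

\begin{theorem}\label{thm:main}
Let $f\in\C[x,y]$ be a non-special coordinate.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every finitely generated subring $R\subset\C$ there is $c=c(f,R)>0$ such
that $|f(A,B)|\ge c|A||B|$ for all finite $A,B\subset R$.
\item If $f$ has algebraic coefficients, there is $C=C(f)$ such that
\[
        |f(A,B)|\ge C^{-([K:\Q]+|S|)}\,|A||B|
\]
for every number field $K$, every $S$, and all finite $A,B\subset\OKS$.
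\end{enumerate}
The same conclusions hold for $f=x+P(G(x,y))$, where $\deg P\ge2$ and $G$ has
positive degree and constant leading coefficient in each of its two variables.
\end{theorem}

Thus Elekes's conjecture holds for these polynomials, with no loss in the exponent,
in every finitely generated ring. The sets may have unrelated sizes, and nothing is
assumed about their heights or their additive structure.

Part (b) is a converse to Pohoata's theorem. If $Q$ is a product of $s$ odd primes,
then \cite[Proposition~2.1]{Poh} gives sets $A\subset\Z[1/Q]$ with
$|f_0(A,A)|\le((2/3)^s+o(1))|A|^2$. So the exponential dependence on $|S|$ is
necessary. Vertical amplification is also optimal up to a constant in the exponent,
in the following sense.

\begin{corollary}\label{cor:linear}
For $\kappa>0$, let $\sigma(\kappa)$ be the supremum of all $\sigma$ for which there
are arbitrarily large sets $A$, each contained in some ring $\OKS$, with
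\[
        [K:\Q]+|S|\le\kappa\log|A|
        \qquad\text{and}\qquad
        |f_0(A,A)|\le|A|^{2-\sigma}.
\]
There are absolute constants $c_1,c_2>0$ such that
$c_1\kappa\le\sigma(\kappa)\le c_2\kappa$ for all sufficiently small $\kappa$. The
lower bound holds with $S$ lying above a fixed set of rational primes.
\end{corollary}

Since $f_0$ expands optimally on $\Z$, one might hope that it does so on small
subsets of $\F_p$, at least for some primes $p$. It never does.

\begin{theorem}\label{thm:Fp}
There are absolute constants $c>0$ and $n_0$ such that, for every prime $p$ and
every integer $n$ with $n_0\le n\le p$, some $A\subset\F_p$ satisfies $|A|=n$ and
$|f_0(A,A)|\le n^{2-c}$.
\end{theorem}

In particular, every large prime field contains a set $A$ with
$|A|\ge p^{1/2+c/10}$ and $|f_0(A,A)|\le p^{1-c/4}$.

These results do not determine the Elekes--R\'onyai exponent over $\R$, and they do
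not improve the bound of \cite{SZ} for unrestricted real sets. They also leave
\eqref{eq:conj} open over $\Q$, which is not a finitely generated ring.

\medskip
\noindent\textbf{Proof overview.}
The level curve $f=z$ of a coordinate is parametrized by $t=g(x,y)$, and $x$ is a
polynomial $X(z,t)$ along it. We try to recover $t=g(a,b)$ from $z=f(a,b)$ and a
small amount of extra information. Fix an absolute value, and suppose that we know a
point $x_0$ whose distance to $a$ is at most about $|\partial_tX(z,t)|$. Then $t$
lies within a bounded distance of a root of $X(z,\cdot)-x_0$. If this happens at
every relevant place, integrality leaves few possibilities for $t$. This step is a
form of Runge's method \cite{Runge}; see Bombieri \cite{Bom} for a version with
several places.

The difficulty is to find $x_0$. An arbitrary set may cluster at many scales, and
differently at different places. We sample a sequence of \emph{centres} from $A$
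itself and, at each place, record the index of the first centre that is close
enough. By exchangeability, the logarithm of this index has bounded mean, whatever
the geometry of $A$. Each place therefore costs only a constant factor.

Assigning a point to the first suitable centre in a random list is familiar from
metric partitioning \cite{CKR}. Encoding an approximation by its index in a shared
random sequence is familiar from information theory \cite{HJMR}. Partitions at all
places of a number field are also used, in a different way, in OpenAI's pinned
distance theorem \cite{OAI}.

For Theorem~\ref{thm:Fp} we reduce Pohoata's sets modulo a prime ideal, as is done
for sums and products in \cite{BSSZ}. We need a tower in which $p$ splits and whose
root discriminant is bounded independently of $p$.

\medskip
\noindent\textbf{Paper organization.}
Section~\ref{sec:warm} treats $f_0$ over $\Z$, where one centre suffices.
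Section~\ref{sec:input} isolates the property of coordinates that we use and proves
two finiteness lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:towers} proves Corollary~\ref{cor:linear} and
Theorem~\ref{thm:Fp}, and Section~\ref{sec:remarks} describes the limits of the
method.

\section{A warm-up over the integers}\label{sec:warm}

\begin{proposition}
For all finite $A,B\subset\Z$ we have $|f_0(A,B)|\ge|A||B|/16$.
\end{proposition}

\begin{proof}
Let $x_0\in A$ be a median of $A$. For each $b\in B$, the point $x_0$ lies weakly
between $a$ and $b$ for at least half of the elements $a\in A$. So at least
$|A||B|/2$ pairs satisfy $|a-x_0|\le|a-b|$.

For such a pair put $t=a-b$ and $z=f_0(a,b)=2a-t+t^2$. Then
$|z-2x_0-t^2|\le3|t|$, or equivalently
\[
        \bigl(|t|-\tfrac32\bigr)^2\le z-2x_0+\tfrac94\le\bigl(|t|+\tfrac32\bigr)^2.
\]
Given $z$, this confines the integer $|t|$ to an interval of length $3$. There are
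thus at most eight choices for $t$, and $(z,t)$ determines $(a,b)$.
\end{proof}

In a number field we need an inequality like $|a-x_0|\le|a-b|$ at all relevant
places at once. The good halves of $A\times B$ for different places may have almost
empty intersection. We will instead let the centre depend on the pair, and pay for
naming it.

\section{The algebraic and arithmetic input}\label{sec:input}

\begin{definition}\label{def:runge}
A polynomial $f\in\C[x,y]$ is of \emph{Runge type} if there are $g\in\C[x,y]$ and
$X\in\C[z,t]$ such that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $x=X(f(x,y),g(x,y))$;
\item as a polynomial in $t$, $X$ has degree $q\ge1$ and constant leading
coefficient $\alpha$;
\item as a polynomial in $x$, $W(x,y):=(\partial_tX)(f(x,y),g(x,y))$ has degree
$k\ge1$ and constant leading coefficient $\beta$;
\item for every $a\in\C$, the polynomial $f(a,y)$ is nonconstant.
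\end{enumerate}
\end{definition}

For $f_0$ we may take $g=x-y$ and $X=(z+t-t^2)/2$. For the polynomials $x+P(G)$ of
Theorem~\ref{thm:main} we take $g=G$ and $X=z-P(t)$, so that $W=-P'(G)$.

Once degrees are fixed, (R1)--(R3) are polynomial equations and inequations in the
coefficients of $g$ and $X$. Hence, if $f$ has algebraic coefficients, the
Nullstellensatz lets us choose $g$ and $X$ with algebraic coefficients too.

To handle coordinates we use the Abhyankar--Moh theorem \cite{AM}: if two
nonconstant polynomials generate the $\C$-algebra $\C[t]$, then the degree of one
divides the degree of the other.

\begin{lemma}\label{lem:coord}
Every non-special coordinate is of Runge type, possibly after interchanging $x$ and
$y$.
\end{lemma}

\begin{proof}
Write $x=X(f,g)$ and $y=Y(f,g)$, and let $p=\deg_xf$ and $q=\deg_yf$. Both degrees
are positive, since $f$ is non-special.

Fix $z\in\C$. The polynomial $f-z$ is irreducible, and $t\mapsto(X(z,t),Y(z,t))$ is
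a bijection from $\C$ onto the curve $f=z$, with inverse $g$. This curve is not a
horizontal or vertical line, so both components of the parametrization are
nonconstant. The resultant
\[
        \operatorname{Res}_t\bigl(X(z,t)-x,\ Y(z,t)-y\bigr)
\]
vanishes exactly on the curve, and is therefore a constant multiple of $(f-z)^m$ for
some $m\ge1$. Comparing degrees in $y$ gives $\deg X(z,\cdot)=mq$. A general
vertical line meets the curve in $\deg X(z,\cdot)$ distinct points, and also in at
most $q$ points. Hence $m=1$ and $\deg X(z,\cdot)=q$. In the same way,
$\deg Y(z,\cdot)=p$.

This holds for every $z$. So $X$ has degree $q$ in $t$, and its leading coefficient
is a polynomial in $z$ without zeros. This proves (R2).

The polynomials $X(0,t)$ and $Y(0,t)$ generate $\C[t]$. By Abhyankar--Moh we may
assume, after interchanging the variables if necessary, that $p=\ell q$ for an
integer $\ell\ge1$. The resultant formula at $z=0$ reads
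\[
        f(x,y)=\lambda\prod_{i=1}^q\bigl(y-Y(0,t_i)\bigr),
\]
where $\lambda\ne0$ is a constant and $t_1,\dots,t_q$ are the roots of $X(0,t)=x$.
This gives (R4).

As $x\to\infty$ we have $t_i^q\sim x/\alpha$. Hence $Y(0,t_i)\sim\gamma x^\ell$,
with the same $\gamma\ne0$ for all $i$. It follows that the coefficient of $y^j$ in
$f$ has degree exactly $\ell(q-j)$ in $x$. So $\partial_yf$ has degree $\ell(q-1)$
in $x$, with constant leading coefficient. This degree is positive, because $q=1$
would make $f$ the sum of $\lambda y$ and a polynomial in $x$.

Finally, the Jacobian determinant $J$ of the automorphism $(f,g)$ is a nonzero
constant. Differentiating (R1) gives $W=-\partial_yf/J$, which proves (R3).
\end{proof}

The next estimate is the standard packing bound for Minkowski boxes; compare
\cite[Lemma~3.2]{Poh}. It does not involve the discriminant.

\begin{lemma}\label{lem:box}
A number field $L$ of degree $d$ contains at most $(2T+1)^d$ algebraic integers
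whose conjugates all have modulus at most $T$.
\end{lemma}

\begin{proof}
Embed $L$ in $\R^{r_1}\times\C^{r_2}$, normed by the largest modulus of a
coordinate. A nonzero algebraic integer has a conjugate of modulus at least $1$. So
the open balls of radius $1/2$ about the integers in question are disjoint. They lie
in a ball of radius $T+1/2$, and the space has real dimension $d$.
\end{proof}

From now on, an \emph{absolute value} on a field is either non-archimedean or the
modulus at an embedding into $\C$.

\begin{lemma}\label{lem:fg}
Let $R\subset\C$ be a finitely generated ring with fraction field $F$. Assign a
positive real number $\rho_v$ to each absolute value $v$ on $F$. Then there is a
finite set $V$ of absolute values such that only finitely many $\xi\in R$ satisfy
$|\xi|_v\le\rho_v$ for all $v\in V$.
\end{lemma}

\begin{proof}
Apply Noether normalization to $R\otimes\Q$ and clear denominators. This gives
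algebraically independent $u_1,\dots,u_r\in F$ and an integer $N\ge1$ such that
every element of $R$ is integral over $R_0=\Z[1/N][u_1,\dots,u_r]$. The field $F$ is
a finite extension of $F_0=\Q(u_1,\dots,u_r)$. Since $R_0$ is integrally closed, the
characteristic polynomial $\chi_\xi$ of any $\xi\in R$ over $F_0$ has coefficients
in $R_0$. These coefficients are, up to sign, the elementary symmetric functions of
the conjugates of $\xi$. They are therefore bounded at an absolute value of $F_0$ as
soon as $\xi$ is bounded at all its extensions to $F$.

On $F_0$ consider the absolute value $\exp(\deg)$, where $\deg$ is total degree, and
the $\ell$-adic Gauss norms for the primes $\ell\mid N$. Let $V_1$ be the finite set
of all their extensions to $F$. Suppose that $|\xi|_v\le\rho_v$ for $v\in V_1$. Then
each coefficient of $\chi_\xi$ lies in $N^{-E}\Z[u_1,\dots,u_r]$ and has degree at
most $E$, for an integer $E$ independent of $\xi$.

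Points of $\C^r$ with algebraically independent coordinates are Zariski dense.
Choose finitely many of them such that a polynomial of degree at most $E$ is
determined by its values there. Each defines an embedding $F_0\to\C$. Let $V_2$
consist of the absolute values given by all extensions of these embeddings to $F$.

If also $|\xi|_v\le\rho_v$ for $v\in V_2$, then the coefficients of $\chi_\xi$ lie
in a bounded subset of a lattice in a finite-dimensional real vector space. This
leaves finitely many possibilities for $\chi_\xi$, and so for $\xi$. Take
$V=V_1\cup V_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The conclusions are symmetric in $A$ and $B$. By Lemma~\ref{lem:coord}, it is enough
to prove them for $f$ of Runge type. Fix $g,X,W,q,k,\alpha,\beta$ as in
Definition~\ref{def:runge}.

Let $F\subset\C$ be a field containing the coefficients of $f$, $g$ and $X$. For an
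absolute value $v$ on $F$, put
\begin{equation}\label{eq:radii}
        \mu_v=\max\{1,|\alpha|_v^{-1},|\beta|_v^{-1}\},
        \qquad
        \rho_v=
        \begin{cases}
        4q\mu_v&\text{if $v$ is archimedean,}\\
        \mu_v&\text{otherwise.}
        \end{cases}
\end{equation}
The following proposition is the main step. Its constant depends neither on the
field nor on the sets.

\begin{proposition}\label{prop:classes}
Let $V$ be a nonempty finite set of absolute values on $F$, let $A,B\subset F$ be
finite and nonempty, and put $C_0=2qe^{4k}$. At least half of $A\times B$ can be
partitioned into at most $C_0^{|V|}|f(A,B)|$ classes such that any two pairs
$(a,b)$, $(a',b')$ in the same class satisfy
\[
        f(a,b)=f(a',b'),\qquad
        |g(a,b)-g(a',b')|_v\le\rho_v\quad\text{for all }v\in V.
\]
\end{proposition}

\begin{proof}
Extend each $v\in V$ to an algebraic closure of $F$. Put $\lambda_v=2$ if $v$ is
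archimedean and $\lambda_v=1$ otherwise. For $b\in B$ use (R3) to write
\[
        W(x,b)=\beta\prod_{i=1}^k\bigl(x-\theta_i(b)\bigr),
\]
and set $\delta_v(a,b)=\min_i|a-\theta_i(b)|_v$.

\medskip
\emph{Choosing the centres.}
Let $x_1,x_2,\dots$ be independent uniform elements of $A$. Let $J_v(a,b)$ be the
least $j\ge1$ such that
\begin{equation}\label{eq:centre}
        |a-x_j|_v\le\lambda_v\,\delta_v(a,b).
\end{equation}
Almost surely every element of $A$ occurs in the sequence, so all these indices are
finite.

Fix $b$ and $v$, and let $a$ be uniform in $A$ and independent of the sequence. For
any $\theta$, the inequality $|x-\theta|_v\le|a-\theta|_v$ implies
$|a-x|_v\le\lambda_v|a-\theta|_v$. So if $J_v(a,b)>j$, there is an $i$ for which $a$
is strictly closer to $\theta_i(b)$ than each of $x_1,\dots,x_j$. For fixed $i$, the
point $\theta_i(b)$ is deterministic and $a,x_1,\dots,x_j$ are exchangeable. At most
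one of these $j+1$ points is strictly closest, so the event has probability at most
$1/(j+1)$. A union bound over $i$ gives
\[
        \Pr\bigl(J_v(a,b)>j\bigr)\le\frac{k}{j+1}.
\]
Consequently
\begin{equation}\label{eq:mean}
        \mathbb E\log J_v(a,b)
        =\sum_{j\ge1}\Pr\bigl(J_v(a,b)>j\bigr)\log\frac{j+1}{j}
        \le\sum_{j\ge1}\frac{k}{j(j+1)}=k.
\end{equation}

Sum \eqref{eq:mean} over $v$ and average over $b$. We can then fix a sequence
$(x_j)$ for which $\sum_v\log J_v(a,b)$ has mean at most $k|V|$ over $A\times B$. By
Markov's inequality, at least half of the pairs satisfy
\begin{equation}\label{eq:good}
        \prod_{v\in V}J_v(a,b)\le M:=e^{2k|V|}.
\end{equation}
Call these pairs \emph{good}. The number of vectors $(j_v)_{v\in V}$ of positive
integers with product at most $M$ is at most
\begin{equation}\label{eq:vectors}
        \sum_{(j_v)}\Bigl(\frac{M}{\prod_vj_v}\Bigr)^2
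        =M^2\Bigl(\frac{\pi^2}{6}\Bigr)^{|V|}
        \le\bigl(2e^{4k}\bigr)^{|V|},
\end{equation}
where the sum runs over all vectors of positive integers.

\medskip
\emph{Locating the parameter.}
Fix a pair $(a,b)$ and $v\in V$. Put $z=f(a,b)$, $\tau=g(a,b)$,
$\delta=\delta_v(a,b)$ and $j=J_v(a,b)$. Consider the polynomial
\[
        \Phi(t)=X(z,t)-x_j=\alpha\prod_{i=1}^q(t-t_i).
\]
It depends only on $z$ and $j$, and we fix an ordering of its roots for each
$(z,j)$. By (R1), (R3) and \eqref{eq:centre},
\begin{equation}\label{eq:Phi}
        |\Phi(\tau)|_v=|a-x_j|_v\le\lambda_v\delta,
        \qquad
        |\Phi'(\tau)|_v=|W(a,b)|_v\ge|\beta|_v\delta^k.
\end{equation}
Let $\eta=\min_i|\tau-t_i|_v$. We claim that
\begin{equation}\label{eq:eta}
        \eta\le
        \begin{cases}
        2q\mu_v&\text{if $v$ is archimedean,}\\
        \mu_v&\text{otherwise.}
        \end{cases}
\end{equation}
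We may assume that $\eta>1$.

If $\delta\le1$, then \eqref{eq:Phi} gives
$|\alpha|_v\eta\le|\alpha|_v\eta^q\le|\Phi(\tau)|_v\le\lambda_v$, and
\eqref{eq:eta} follows.

If $\delta>1$, then $\delta^k\ge\delta$, and \eqref{eq:Phi} gives
\[
        \frac{|\beta|_v}{\lambda_v}
        \le\Bigl|\frac{\Phi'(\tau)}{\Phi(\tau)}\Bigr|_v
        =\Bigl|\sum_{i=1}^q\frac1{\tau-t_i}\Bigr|_v .
\]
The right side is at most $q/\eta$ if $v$ is archimedean and at most $1/\eta$
otherwise. This proves \eqref{eq:eta} in the remaining case.

\medskip
\emph{Forming the classes.}
Label each good pair by the value $z=f(a,b)$, the vector $(J_v(a,b))_{v\in V}$, and,
for each $v$, the index of a root $t_i$ nearest to $\tau$. By \eqref{eq:good} and
\eqref{eq:vectors} there are at most $C_0^{|V|}|f(A,B)|$ labels.

If two pairs have the same label, then at each $v$ their values of $g$ are close to
the same root of the same polynomial, in the sense of \eqref{eq:eta}. The triangle
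inequality, or the ultrametric inequality, bounds their difference by $\rho_v$.
\end{proof}

By (R1), the values $f(a,b)$ and $g(a,b)$ determine $a$. By (R4), they then leave at
most $\deg f$ choices for $b$. So if $g$ takes at most $M_0$ values on each class of
Proposition~\ref{prop:classes}, then
\begin{equation}\label{eq:final}
        |f(A,B)|\ge\frac{|A||B|}{2\,C_0^{|V|}M_0\deg f}.
\end{equation}
It remains to choose $V$ and to bound $M_0$.

\subsection*{Finitely generated rings}
Enlarge $R$ so that it contains the coefficients of $f$, $g$ and $X$, and let $F$ be
its fraction field. Apply Lemma~\ref{lem:fg} with the radii \eqref{eq:radii} to
obtain $V$. Differences between values of $g$ on one class belong to the finite set
given by that lemma. Thus $|V|$ and $M_0$ are bounded in terms of $f$ and $R$, and
\eqref{eq:final} proves part (a).

\subsection*{Rings of \texorpdfstring{$S$}{S}-integers}
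Choose $g$ and $X$ with algebraic coefficients. Let $K_0$ be the number field
generated by the coefficients of $f$, $g$ and $X$, and let $d_0$ be its degree.
Choose an integer $N\ge1$ such that $N/\alpha$, $N/\beta$ and the coefficients of
$Ng$ are algebraic integers, and such that all conjugates of $1/\alpha$ and
$1/\beta$ have modulus at most $N$. These choices depend only on $f$.

Put $d=[K:\Q]$ and $F=KK_0$, so that $[F:\Q]\le d_0d$. Let $V$ consist of the
archimedean places of $F$ and the places of $F$ above $S$. Then
$|V|\le d_0(d+|S|)$.

Let $\xi$ be the difference of two values of $g$ on one class. At a finite place
$v\in V$ we have $|\xi|_v\le\mu_v\le|N|_v^{-1}$. At a finite place outside $V$, the
elements of $A$ and $B$ and the coefficients of $Ng$ are integral, so again
$|N\xi|_v\le1$. Hence $N\xi$ is an algebraic integer. By \eqref{eq:radii}, its
conjugates have modulus at most $4qN^2$. Lemma~\ref{lem:box} therefore allows
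\[
        M_0=(8qN^2+1)^{d_0d}.
\]
Substituting in \eqref{eq:final} proves part (b).\qed

\section{Sharpness and prime fields}\label{sec:towers}

We use the following estimates from \cite[Lemma~3.2 and the proof of
Proposition~4.1]{Poh}. Let $Q$ be odd and squarefree, and put
\[
        f_Q(x,y)=Q(x+y)+(x-y)^2=Q^2f_0(x/Q,y/Q),
        \qquad
        \varrho=\prod_{\ell\mid Q}\frac{\ell+1}{2\ell},
\]
the product being over primes. Let $K$ be totally real of degree $d$ and root
discriminant at most $D$, and suppose that all primes dividing $Q$ split completely
in $K$. For $H\ge Q$, let $B_K(H)$ be the set of integers of $K$ whose conjugates
all lie in $[-H,H]$. Then
\begin{equation}\label{eq:poh}
        |B_K(H)|\ge\bigl(H/\sqrt D\bigr)^d,
        \qquad
        \bigl|f_Q(B_K(H),B_K(H))\bigr|\le(13\varrho H^2)^d.
\end{equation}

Write $\vartheta=13D\varrho$. Suppose that $n=Y^d$ is an integer, where $Y\ge Q$ is
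real. Taking $H=Y\sqrt D$ in \eqref{eq:poh} and passing to a subset, we obtain
\begin{equation}\label{eq:set}
        A_0\subset B_K\bigl(Y\sqrt D\bigr),\qquad
        |A_0|=n,\qquad
        |f_Q(A_0,A_0)|\le\vartheta^dn^2.
\end{equation}

The next proposition supplies the fields. It uses the method of Hajir, Maire and
Ramakrishna \cite{HMR}, in which a tower is cut by Frobenius elements. One further
splitting condition costs at most one generator and one relation, whatever the
prime.

\begin{proposition}\label{prop:tower}
There are an integer $D$ and an odd squarefree integer $Q$, with $\vartheta<1$, for
which the following holds. For every prime $p\nmid DQ$ and every $j\ge0$, there is a
totally real field of degree $2^j$ and root discriminant at most $D$ in which $p$
and all primes dividing $Q$ split completely.
\end{proposition}

\begin{proof}
Let $T$ consist of the first $m$ primes congruent to $1$ modulo $4$, and let $D$ be
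their product. Then $\log D=O(m\log m)$. Let $Q$ be a product of
$w=\lfloor m^2/5\rfloor$ distinct odd primes that split completely in the real field
$E=\Q(\sqrt\ell:\ell\in T)$. Since $\varrho\le(2/3)^w$, we can fix $m$ so large that
\[
        \vartheta<1\qquad\text{and}\qquad m+w+3<(m-1)^2/4.
\]

Let $\Gamma$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified
at all finite primes outside $T$. Its Frattini quotient is
$\operatorname{Gal}(E/\Q)$, so it has generator rank $m$. By Shafarevich's bound,
its relation rank is at most $m+1$; see \cite[Chapter~11]{Koch}.

Let $\Gamma'$ be the quotient of $\Gamma$ by the closed normal subgroup generated by
a complex conjugation, one Frobenius element at each prime dividing $Q$, and one
Frobenius element at $p$. All of these except possibly the last act trivially on
$E$. So $\Gamma'$ has generator rank at least $m-1$ and relation rank at most
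$m+w+3$.

By the Golod--Shafarevich theorem \cite[Chapter~7]{Koch}, the relation rank of a
nontrivial finite $2$-group exceeds a quarter of the square of its generator rank.
Hence $\Gamma'$ is infinite. It therefore has a quotient of order $2^j$ for every
$j$. The corresponding fields are totally real and have the required splitting. They
are ramified only at $T$, and tamely so, since their degrees are powers of $2$.
Their root discriminants are thus at most $D$.
\end{proof}

Fix $D$, $Q$ and $\vartheta$ as in Proposition~\ref{prop:tower}, and let $w$ be the
number of primes dividing $Q$.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Theorem~\ref{thm:main}(b) gives $\sigma(\kappa)\le\kappa\log C(f_0)$.

For the lower bound put $Y=\lceil e^{(w+1)/\kappa}\rceil$. If $\kappa$ is small,
then $Y\ge Q$ and $\log Y\le2(w+1)/\kappa$. Take a field $K$ of large degree $d$
from Proposition~\ref{prop:tower}, for any admissible $p$, and let $S$ be the set of
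$wd$ primes above $Q$. Take $A_0$ from \eqref{eq:set} with $n=Y^d$, and put
$A=Q^{-1}A_0\subset\OKS$. Then $d+|S|\le\kappa\log n$ and
\[
        |f_0(A,A)|\le\vartheta^dn^2=n^{2-\log(1/\vartheta)/\log Y}.
\]
Hence $\sigma(\kappa)\ge\kappa\log(1/\vartheta)/(2w+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fp}]
Put
\[
        Y_0=\max\bigl\{Q,(2\sqrt D)^{3/2}\bigr\},
        \qquad
        c=\min\Bigl\{\frac13,\ \frac{\log(1/\vartheta)}{2\log Y_0}\Bigr\},
\]
and choose $n_0>\max\{Y_0,DQ\}$. Let $n_0\le n\le p$, so that $p\nmid DQ$. If
$p\le n^{5/3}$, any set of size $n$ works. Assume that $p>n^{5/3}$.

Choose $d=2^j$ such that $Y=n^{1/d}$ lies in $[Y_0,Y_0^2)$. Take $K$ of degree $d$
from Proposition~\ref{prop:tower} and $A_0$ from \eqref{eq:set}. Since
$d>\log n/(2\log Y_0)$, we have $|f_Q(A_0,A_0)|\le n^{2-c}$.

Let $\mathfrak p$ be a prime of $K$ above $p$, so that $\OK/\mathfrak p=\F_p$. The
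norm of a nonzero difference of two elements of $A_0$ is a nonzero integer of
modulus at most
\[
        \bigl(2Y\sqrt D\bigr)^d\le Y^{5d/3}=n^{5/3}<p.
\]
Reduction modulo $\mathfrak p$ is therefore injective on $A_0$. Let $A$ be the
reduction of $Q^{-1}A_0$. Then $|A|=n$, and $f_0(A,A)$ is the reduction of
$Q^{-2}f_Q(A_0,A_0)$. It has at most $n^{2-c}$ elements.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $f_0$, the construction and its converse describe the same ambiguity. At a place
where $(a-b)^2$ dominates, the value $f_0(a,b)$ determines $a-b$ approximately, but
only up to sign. Pohoata arranges for these signs to be genuinely undetermined at
many places. Proposition~\ref{prop:classes} shows that no choice of sets can lose
more than a bounded factor per place.

\medskip
\noindent\textbf{Further questions.}
Theorem~\ref{thm:main}(b) proves \eqref{eq:conj} for $f_0$ on rational sets whose
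common denominator has $o(\log n)$ prime factors, however large those primes and the
numerators may be. We do not know whether this restriction can be removed.

The method also does not reach $x^2+xy$, or the polynomial $x^2+xy+y^2$ that
measures distances between two lines. Each has a reducible fibre. Integral points on
their level curves correspond to factorizations of the value, so the relevant places
vary with the value and cannot be fixed in advance. We do not know whether either
polynomial satisfies \eqref{eq:conj}, even for arbitrary sets of integers.

\end{document}
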